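\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rg}{rk}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{About the generic turbulence of the damped Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\refname}{Bibliography}
\maketitle

\begin{abstract}
We study the cubic Szeg\H{o} equation on the circle with a damping of the lowest mode,
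\[ i\partial_tu+i\alpha(u\vert 1)=\Pi(|u|^2u),\qquad \alpha>0.\]
G\'erard and Grellier asked whether the $H^s$ norms, $s>\frac12$, tend to infinity for a dense open set of data, and at which rate. We prove that they do. For a dense open set of smooth data they are at least $ct^{s-1/2}$. For a dense $G_\delta$ set, the exponent $s-\frac12$ is attained along one sequence of times, the growth is superpolynomial along another one, and the $L^2$ norm tends to zero. Every rational solution, whatever its degree, either remains bounded or grows exactly like $t^{s-1/2}$, and almost all of them grow. The proofs follow the projections of $u$ and $1$ onto the eigenspaces of the shifted Hankel operator.
\end{abstract}

\section{Introduction}

\paragraph{The equation and its Lyapunov functional.}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its normalized measure. We write $(f\vert g)=\int_{\mathbb T}f\bar g$, $\|f\|^2=(f\vert f)$ and $z=e^{ix}$. The Szeg\H{o} projector $\Pi$ is the orthogonal projection onto the space $L^2_+$ of functions without negative Fourier modes, and we set $H^s_+=H^s\cap L^2_+$, $C^\infty_+=C^\infty\cap L^2_+$. This paper deals with the damped Szeg\H{o} equation
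\begin{equation}\label{DS}
i\partial_tu+i\alpha(u\vert 1)=\Pi(|u|^2u),\qquad u(0)=u_0,\qquad t\geq0,
\end{equation}
where $\alpha>0$ is fixed. It was introduced by G\'erard and Grellier \cite{GG20}, and it is globally well posed in $H^s_+$ for $s\geq\frac12$. By a \emph{solution} we always mean one with $u_0\in H^{s_0}_+$ for some $s_0>\frac12$. The momentum $M=\sum_kk|\hat u(k)|^2$ is conserved, and the mass $Q=\|u\|^2$ satisfies
\begin{equation}\label{lyap}
\dot Q=-2\alpha|b|^2,\qquad b:=(u\vert1).
\end{equation}
In particular, solutions are bounded in $H^{1/2}$.

For $\alpha=0$ we recover the cubic Szeg\H{o} equation \cite{GG10}. Its generic smooth solutions are unbounded in $H^s$ for $s>\frac12$, but they keep returning close to their initial value \cite{GG17}. The damping changes this picture: by \cite[Theorem 1]{GG20}, there is a nonempty open set of data for which $\|u(t)\|_{H^s}\to\infty$. Two questions are raised in \cite{GG20} right after this statement.
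\begin{enumerate}[label=(Q\arabic*)]
\item Can this open set be taken dense in $H^s_+$?
\item How fast does $\|u(t)\|_{H^s}$ grow?
\end{enumerate}

\paragraph{The Lax pair and the invariant manifolds.}
Let $S$ be the multiplication by $z$ on $L^2_+$. The Hankel operator $H_u:h\mapsto\Pi(u\bar h)$ and the shifted Hankel operator $K_u=S^*H_u=H_uS=H_{S^*u}$ are antilinear and Hilbert--Schmidt, with $\tr K_u^2=M$. Since $K_u$ does not depend on the mode $b$, its Lax pair survives the damping, and the eigenvalues of $K_u^2$ are conserved with their multiplicities \cite{GG20}. Hence the flow preserves
\[\mathcal L(N):=\{u\mid\rg K_u=N\},\qquad N\geq1,\]
which is a complex manifold of dimension $2N+1$, made of the rational functions of degree $N$ with no pole in the closed unit disc.

Both questions are answered in \cite{GG20} on $\mathcal L(1)$, where the generic rate is $t^{s-1/2}$. For other data, that paper gives a sufficient condition for growth, with no rate, and numerical evidence. G\'erard, Grellier and He \cite{GGH} extended these results to damped versions of the equations of Xu \cite{Xu14} and of Biasi and Evnin \cite{BE}. There too, density and rates are obtained on $\mathcal L(1)$.

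\paragraph{Generic growth of Sobolev norms.}
Let $\mu_1\geq\mu_2$ be the two largest eigenvalues of $K_{u_0}^2$, counted with multiplicity, and set
\[\Omega:=\{u_0\mid Q(u(t))<\mu_1-\mu_2\text{ for some }t\geq0\}.\]
Our main result answers (Q1) and (Q2) on the whole phase space.

\begin{thm}\label{main}
Let $\mathcal X=H^{s_0}_+$ with $\frac12<s_0<\infty$, or $\mathcal X=C^\infty_+$ and $s_0=\infty$. Below, $s$ is any real number with $\frac12<s\leq s_0$.
\begin{enumerate}
\item The set $\Omega\cap\mathcal X$ is open and dense in $\mathcal X$, and for $u_0\in\Omega\cap\mathcal X$ we have $\|u(t)\|_{H^s}\to\infty$. More precisely, there is $c>0$, depending on $u_0$, $s$ and $\delta$, such that
\begin{equation}\label{lower}
\|u(t)\|_{H^s}\geq c\,t^{s-\frac12-\delta},\qquad t\geq1,
\end{equation}
where $\delta=0$ if $s_0>1$, and $\delta>0$ is arbitrary if $s_0\leq1$.
\item For $u_0$ in a dense $G_\delta$ subset of $\mathcal X$, we have $\|u(t)\|_{L^2}\to0$ and, for all $s$,
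\[\liminf_{t\to+\infty}\frac{\log\|u(t)\|_{H^s}}{\log t}=s-\frac12,\qquad\limsup_{t\to+\infty}\frac{\log\|u(t)\|_{H^s}}{\log t}=+\infty.\]
\end{enumerate}
\end{thm}

So the law $t^{s-1/2}$ found on $\mathcal L(1)$ is only the lower envelope of a generic smooth solution. It is nevertheless the exact law on every $\mathcal L(N)$.

\begin{thm}\label{rational}
Let $u_0\in\mathcal L(N)$, and let $\Lambda$ be the set of positive eigenvalues of $K_{u_0}^2$. Either $u$ is bounded in every $H^s$, or for every $s>\frac12$ there is $C>0$ such that
\[ C^{-1}t^{s-\frac12}\leq\|u(t)\|_{H^s}\leq Ct^{s-\frac12},\qquad t\geq1.\]
For Lebesgue almost every $u_0\in\mathcal L(N)$, the second case occurs, and
\begin{equation}\label{masslaw}
\lim_{t\to+\infty}t\,\|u(t)\|_{L^2}^2=\sum_{\lambda\in\Lambda}\frac{\alpha^2+\lambda^2}{2\alpha\lambda}.
\end{equation}
\end{thm}

\paragraph{Connection with the eigenspaces of $K_u^2$.}
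Our starting point is an idea from Thirouin's work \cite{Th} on the quadratic Szeg\H{o} equation, which itself builds on Xu \cite{Xu15}. There, the projections of $u$ and $\Pi(|u|^2)$ onto an eigenspace of $K_u^2$ solve a linear $2\times2$ system. A rational solution is unbounded exactly when, for some eigenvalue, both projections tend to zero along a sequence of times. This forces a conservation law to vanish.

For \eqref{DS} we use the pair $(u,1)$, as in \cite{Xu15}. It carries the same information, because $\Pi(|u|^2)=K_u^2(1)+\bar bu$. For any solution, let $\Lambda$ be the set of positive eigenvalues of $K_u^2$. For $\lambda\in\Lambda\cup\{0\}$, let $P_\lambda$ be the orthogonal projection onto $F_\lambda=\ker(K_u^2-\lambda)$, and set
\[X_\lambda:=\|P_\lambda u\|^2,\qquad Y_\lambda:=\|P_\lambda1\|^2,\qquad\beta_\lambda:=(P_\lambda u\vert1),\qquad E_\lambda:=X_\lambda+Y_\lambda.\]

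\begin{defn}
An eigenvalue $\lambda\in\Lambda$ \emph{escapes} if $E_\lambda(t)\to0$ as $t\to+\infty$. We denote by $M_{\rm esc}$ the sum of $\lambda\dim F_\lambda$ over the escaping eigenvalues.
\end{defn}

The next theorem requires neither genericity nor rationality. It says that whenever momentum leaves the low modes, it travels to frequencies of order $t$.

\begin{thm}\label{cascade}
Let $u_0\in H^{s_0}_+$, $s_0>\frac12$.
\begin{enumerate}
\item If no eigenvalue escapes, then $\{u(t)\mid t\geq0\}$ is relatively compact in $H^{1/2}$. Otherwise it is not, and \eqref{lower} holds for $\frac12<s\leq s_0$.
\item Assume $s_0>1$, and let $n(t)\to\infty$. Then, as $t\to+\infty$,
\[\sum_{k>n(t)}k|\hat u(t,k)|^2\longrightarrow\begin{cases}M_{\rm esc}&\text{if }n(t)/t\to0,\\0&\text{if }n(t)/t\to\infty.\end{cases}\]
\end{enumerate}
\end{thm}

The proofs have three main ingredients.
\begin{itemize}
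\item In place of the conservation laws of \cite{Th,Xu15}, we show that $X_\lambda$ and $Y_\lambda$ converge. For an escaping eigenvalue, a corrected version of $Y_\lambda$ solves a Riccati equation, in which the other eigenvalues only contribute a convergent coefficient and an integrable error. This extends the computation made on $\mathcal L(1)$ in \cite[Section 4]{GG20}.
\item On $\mathcal L(N)$, every limit state with positive mass is unstable, and adding a constant to $u$ excites the instability. Escaping, which requires a resonance in \cite{Th}, thus becomes the generic behaviour.
\item The superpolynomial bursts come from clusters of singular values, a mechanism discovered for $\alpha=0$ in \cite[Chapter 6]{GG17}. No explicit formula for the damped flow is available to us. We show that a small cluster hardly feels the damping, and we tune its angles by a fixed point argument.
\end{itemize}

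\paragraph{Open questions.}
We do not know whether the loss $\delta$ in \eqref{lower} is needed when $s_0\leq1$, nor the maximal size of the bursts. It would also be interesting to know whether the bursts occur for random data, and to treat the other equations of \cite{GGH}.

\paragraph{Plan of the paper.}
Section \ref{s2} gathers facts on Hankel operators. In Section \ref{s3} we determine the behaviour of $X_\lambda$ and $Y_\lambda$, and in Section \ref{s4} we deduce Theorem \ref{cascade}. Rational solutions are studied in Section \ref{s5}. Section \ref{s6} contains the construction of the bursts and the proof of Theorem \ref{main}.

\section{Preliminaries: spectral theory of \texorpdfstring{$K_u$}{Ku}}\label{s2}

Throughout the paper we write
\[K:=K_u,\qquad A:=K^2,\qquad v:=S^*u=K1,\qquad L:=K_v=S^*K=KS,\]
and $T$ is the Toeplitz operator $h\mapsto\Pi(|u|^2h)$. Note that $K=H_v$. Every Hankel operator $H$ satisfies $(Hf\vert g)=(Hg\vert f)$, and
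\begin{equation}\label{rankone}
H_u^2=A+(\cdot\vert u)u,\qquad A=L^2+(\cdot\vert v)v.
\end{equation}
Unless otherwise stated, sums over eigenvalues run over $\Lambda\cup\{0\}$. Thus
\begin{equation}\label{sums}
\sum_\lambda Y_\lambda=1,\qquad\sum_\lambda\beta_\lambda=b,\qquad Q=\sum_\lambda X_\lambda=|b|^2+\sum_\lambda\lambda Y_\lambda,
\end{equation}
the last equality coming from $\|v\|^2=(A1\vert1)$. High frequencies will be measured by
\begin{equation}\label{tail}
M_n:=\sum_{k>n}(k-n)|\hat u(k)|^2=\|S^{*n}K\|_{HS}^2=\sum_{\lambda\in\Lambda}\lambda\|S^{*n}P_\lambda\|_{HS}^2.
\end{equation}
For $s>\frac12$, we have
\begin{equation}\label{tailHs}
n^{2s-1}M_n\leq\|u\|_{H^s}^2\leq Q+C_s\sum_{j\geq0}(1+j)^{2s-2}M_j.
\end{equation}

\paragraph{Projections.}
Since $A=S^*H_u^2S$ and $SS^*=I-(\cdot\vert1)1$, formula \eqref{rankone} gives $AS^*=S^*A+(\cdot\vert u)K1-(\cdot\vert1)Ku$. Therefore
\begin{equation}\label{comm}
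(\lambda-A)S^*f=(f\vert1)Ku-(f\vert u)K1,\qquad f\in F_\lambda.
\end{equation}
We introduce the generating functions
\[\mathscr X(\zeta)=\sum_\mu\frac{X_\mu}{\zeta-\mu},\qquad\mathscr Y(\zeta)=\sum_\mu\frac{Y_\mu}{\zeta-\mu},\qquad\mathscr B(\zeta)=\sum_\mu\frac{\beta_\mu}{\zeta-\mu},\]
and, for $\lambda\in\Lambda$, the numbers
\[p_\lambda=\sum_{\mu\neq\lambda}\frac{Y_\mu}{\lambda-\mu},\qquad q_\lambda=1-\sum_{\mu\neq\lambda}\frac{X_\mu}{\lambda-\mu},\qquad r_\lambda=\sum_{\mu\neq\lambda}\frac{\beta_\mu}{\lambda-\mu}.\]
The first identity below is a form of the resolvent identities used in \cite{Xu15} and \cite[Section 5]{Th}.

\begin{lemma}\label{constraints}
Outside the spectrum of $A$,
\begin{equation}\label{gen}
\mathscr Y(\zeta)\big(1-\mathscr X(\zeta)\big)+\mathscr B(\zeta)\overline{\mathscr B(\bar\zeta)}=\frac1\zeta.
\end{equation}
For $\lambda\in\Lambda$, we have $E_\lambda>0$ and
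\begin{gather}
|\beta_\lambda|^2=X_\lambda Y_\lambda,\label{c2}\\
q_\lambda Y_\lambda-p_\lambda X_\lambda+2\re(\beta_\lambda\bar r_\lambda)=0,\label{c1}\\
\big|p_\lambda q_\lambda+|r_\lambda|^2-\lambda^{-1}\big|\leq CE_\lambda,\label{c0}
\end{gather}
where $C$ only depends on a bound for $Q$ and on the distance from $\lambda$ to the rest of the spectrum. In particular, $P_\lambda u$ and $P_\lambda1$ span a complex line.
\end{lemma}

\begin{proof}
For large real $\zeta$, let $R=(\zeta-A)^{-1}$ and $G=(\zeta-H_u^2)^{-1}$. By \eqref{rankone}, we have $Gh=Rh+(1-\mathscr X)^{-1}(Rh\vert u)Ru$, so that
\[1+(Gu\vert u)=\frac1{1-\mathscr X},\qquad(G1\vert1)=\mathscr Y+\frac{|\mathscr B|^2}{1-\mathscr X}.\]
As $u=H_u1$, we also have $1+(Gu\vert u)=1+(GH_u^21\vert1)=\zeta(G1\vert1)$. This gives \eqref{gen} by analytic continuation. The terms of order $-2$, $-1$ and $0$ in its Laurent expansion at $\lambda$ give \eqref{c2}, \eqref{c1} and \eqref{c0}.

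If $E_\lambda=0$, then $F_\lambda$ is orthogonal to $1$, and it is invariant under $S^*$ by \eqref{comm}. Every $f\in F_\lambda$ then satisfies $\hat f(n)=(S^{*n}f\vert1)=0$ for all $n$, which is impossible.
\end{proof}

\paragraph{Eigenspaces and the inverse spectral formula.}
We need two results of G\'erard and Grellier.

\begin{prop}[{\cite[Proposition 3.5.1]{GG17}}]\label{structure}
Let $w\in H^{1/2}_+$ and $\lambda>0$. If the projection $w'$ of $w$ onto $\ker(K_w^2-\lambda)$ is nonzero, this space equals $\mathcal Rw'$. If the projection $w''$ of $w$ onto $\ker(H_w^2-\lambda)$ is nonzero, this space equals $\mathcal RH_w(w'')$. In each case, $\mathcal R$ is a finite-dimensional space of rational functions with no pole in the closed unit disc.
\end{prop}

\begin{prop}[{\cite[Theorem 1.0.3]{GG17}}, for simple singular values]\label{inverse}
Let $\sigma_1>\tau_1>\dots>\sigma_n>\tau_n\geq0$, and let $\varphi_k,\psi_j$ be real numbers. The matrix
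\[\mathscr C(z)=\left(\frac{\sigma_ke^{i\varphi_k}-z\tau_je^{i\psi_j}}{\sigma_k^2-\tau_j^2}\right)_{1\leq k,j\leq n}\]
is invertible for $|z|\leq1$. The sum $v(z)$ of the entries of $\mathscr C(z)^{-1}$ is the unique element of $H^{1/2}_+$ with the following properties. The nonzero singular values of $H_v$ are the $\sigma_k$, those of $K_v$ are the nonzero $\tau_j$, they are all simple, and the projections $v_k$, $v'_j$ of $v$ onto the corresponding eigenspaces of $H_v^2$, $K_v^2$ satisfy
\[H_vv_k=\sigma_ke^{i\varphi_k}v_k,\qquad K_vv_j'=\tau_je^{i\psi_j}v'_j.\]
\end{prop}

The map $u\mapsto(b,v)$ identifies $\mathcal L(N)$ with $\mathbb C\times\mathcal M(N)$, where $\mathcal M(N)=\{v\mid\rg H_v=N\}$. We recall from \cite{GG10,GG12} that $\mathcal M(N)$ is a complex manifold of dimension $2N$, and that $\rg K_v=N$ outside a complex hypersurface. Moreover, the functions given by Proposition \ref{inverse} with $n=N$ and $\tau_N>0$ form an open subset $\mathcal M(N)_{\rm gen}$ of full measure.

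\section{The escaping eigenvalues}\label{s3}

\subsection{Evolution of \texorpdfstring{$P_\lambda u$ and $P_\lambda1$}{the projections}}

Let $u$ be a solution. As $K_1=0$, the Lax equation is the same as for $\alpha=0$, namely \cite[Chapter 2]{GG17}
\begin{equation}\label{lax}
\dot K=-i(TK+KT-K^3).
\end{equation}
Define unitary operators by $\dot U=-iTU$, $U(0)=I$. We write $\tilde h=U^*h$ for functions and $\tilde K=U^*KU$ for operators. By antilinearity, \eqref{lax} becomes $\frac d{dt}\tilde K=i\tilde K^3$. Hence
\begin{equation}\label{Ktilde}
\tilde A(t)=A(0),\qquad\tilde K(t)=e^{itA(0)}K(0).
\end{equation}

\begin{lemma}
With $e:=U^*1$, we have
\begin{equation}\label{linear}
\frac{d\tilde u}{dt}=-\alpha b\,e,\qquad\frac{de}{dt}=iA(0)e+i\bar b\,\tilde u.
\end{equation}
Consequently, for $\lambda\in\Lambda\cup\{0\}$,
\begin{equation}\label{red}
\dot X_\lambda=-2\alpha\re(b\bar\beta_\lambda),\qquad\dot Y_\lambda=2\im(b\bar\beta_\lambda),\qquad\dot\beta_\lambda=-i\lambda\beta_\lambda-b(\alpha Y_\lambda+iX_\lambda).
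\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{DS} reads $\dot u=-iTu-\alpha b$, and $T1=H_u^21=A1+\bar bu$. This gives \eqref{linear}. Projecting onto the fixed space $F_\lambda(0)$ and taking scalar products, we get \eqref{red}.
\end{proof}

\subsection{About the motion of the eigenspaces}

The next lemma takes care of multiple eigenvalues. It is the counterpart of the fact, shown in \cite[Section 3.3]{Th} for the quadratic equation, that the Blaschke product attached to an eigenvalue only changes by a phase.

\begin{lemma}\label{motion}
Let $\lambda\in\Lambda$, let $f_\lambda(0)$ be a unit vector of the line spanned by $P_\lambda u$ and $P_\lambda1$ at time $0$, and let $f_\lambda(t)=U(t)f_\lambda(0)$. Then $P_\lambda u$ and $P_\lambda1$ are multiples of $f_\lambda$ at all times. Moreover $F_\lambda(0)=\mathcal Rf_\lambda(0)$, with $\mathcal R$ as in Proposition \ref{structure}, and
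\[U(t)\big(\rho f_\lambda(0)\big)=\rho f_\lambda(t),\qquad\rho\in\mathcal R.\]
\end{lemma}

\begin{proof}
The first claim holds because the projection of \eqref{linear} onto $F_\lambda(0)$ is a linear system with scalar coefficients. For the second one, apply Proposition \ref{structure} at time $0$ to $w=u$ if $P_\lambda u\neq0$. Otherwise $P_\lambda1\neq0$, and we apply it to $w=v$, for which $w''=KP_\lambda1$ and $H_vw''=\lambda P_\lambda1$.

We now recall an identity of Adamyan, Arov and Krein \cite{AAK}. For $f,h\in F_\lambda$ and $n\geq0$,
\[\lambda(z^nf\vert h)=(S^nf\vert K^2h)=(Kh\vert KS^nf)=(z^nKh\vert Kf).\]
Exchanging $f$ and $h$ gives the same equality for $n<0$. So $\lambda f\bar h=Kh\,\overline{Kf}$ almost everywhere. Taking $h=f$ and $h=Kf_\lambda$, we see that $\overline{Kf}=\omega f$, where the function $\omega=\overline{Kf_\lambda}/f_\lambda$ has modulus $\sqrt\lambda$ and does not depend on $f$. Since $(I-\Pi)(\bar uf)=\bar z\,\overline{Kf}$,
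\[Tf=u\,\Pi(\bar uf)+\Pi\big(u\bar z\,\overline{Kf}\big)=Wf,\qquad W:=|u|^2-\bar zu\omega+\lambda.\]
The function $W$ is bounded, locally uniformly in time. Both $U(t)(\rho f_\lambda(0))$ and $\rho f_\lambda(t)$ solve $\dot f=-iWf$ in $L^2$, and they coincide by Gronwall's lemma.
\end{proof}

\subsection{Convergence of \texorpdfstring{$X_\lambda$ and $Y_\lambda$}{X and Y}}

\begin{lemma}\label{L2}
Let $\theta\in C_c^\infty(\mathbb R)$ be real valued, and $\beta[\theta]:=\sum_\lambda\theta(\lambda)\beta_\lambda$. Then $\|\beta[\theta]\|_{L^2(0,\infty)}\leq C$, where $C$ only depends on $\theta$, $\alpha$ and a bound for $Q(u_0)$. Moreover $\beta[\theta]\to0$, and the functions $\sum\theta(\lambda)X_\lambda$ and $\sum\theta(\lambda)Y_\lambda$ converge as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $Q_0=Q(u_0)$, and extend $b$ by $0$ to negative times. By \eqref{lyap}, $\|b\|_{L^2(\mathbb R)}^2\leq Q_0/2\alpha$. Integrate the last equation of \eqref{red} between $t\geq0$ and $t+y\geq0$, and sum over $\lambda$ using \eqref{sums}. We obtain
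\[\Big|\sum_\lambda e^{-i\lambda y}\beta_\lambda(t)\Big|\leq|b(t+y)|+(\alpha+Q_0)\Big|\int_0^y|b(t+y')|\,dy'\Big|.\]
The norm of the right-hand side in $L^2(dt)$ is at most $C(1+|y|)$. For $y<-t$, we simply bound the left-hand side by $\sqrt{Q_0}$. Now write $\theta(\lambda)=\int e^{-i\lambda y}\check\theta(y)\,dy$, with $\check\theta$ in the Schwartz class. By Minkowski's inequality, the region $y\geq-t$ contributes to $\beta[\theta]$ a function with bounded $L^2$ norm. The region $y<-t$ contributes a rapidly decaying function.

By \eqref{red}, $\beta[\theta]$ is Lipschitz, so it tends to zero. The derivatives of the two other sums are $O(|b||\beta[\theta]|)$, hence integrable.
\end{proof}

Each $\lambda\in\Lambda$ is isolated in the spectrum. So $b$, $\beta_\lambda$ and $r_\lambda$ belong to $L^2(0,\infty)$ and tend to zero, while $X_\lambda$, $Y_\lambda$, $p_\lambda$, $q_\lambda$ have limits $X_\lambda^\infty$, $Y_\lambda^\infty$, $p_\lambda^\infty$, $q_\lambda^\infty$. If $\lambda$ does not escape, then $\inf_{t\geq0}E_\lambda>0$.

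\begin{cor}\label{top}
If $u_0\in\Omega$, the largest eigenvalue $\lambda=\mu_1$ escapes.
\end{cor}

\begin{proof}
We have $q^\infty_\lambda\geq1-\lim Q/(\mu_1-\mu_2)>0$ and $p_\lambda^\infty\geq(1-Y_\lambda^\infty)/\lambda$. By \eqref{c2} and \eqref{c1}, $X_\lambda^\infty Y_\lambda^\infty=0$ and $q_\lambda^\infty Y_\lambda^\infty=p_\lambda^\infty X_\lambda^\infty$. So both sides of the last equality vanish. This gives $Y_\lambda^\infty=0$, and then $X_\lambda^\infty=0$.
\end{proof}

\subsection{Determination of the rate of escape}

\begin{prop}\label{rate}
If $\lambda\in\Lambda$ escapes, then $q_\lambda^\infty>0$, $p_\lambda^\infty q_\lambda^\infty=1/\lambda$, and as $t\to+\infty$,
\[Y_\lambda\sim\frac1{\kappa t},\qquad X_\lambda\sim\frac{\lambda(q_\lambda^\infty)^2}{\kappa t},\qquad\text{where}\quad\kappa:=\frac{2\alpha q_\lambda^\infty}{(q_\lambda^\infty)^2+\alpha^2(p_\lambda^\infty)^2}.\]
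\end{prop}

\begin{proof}
We drop the index $\lambda$. By \eqref{c0}, $p^\infty q^\infty=1/\lambda$, so these two numbers are nonzero and have the same sign. By \eqref{c2} and \eqref{c1}, $qY-pX=o(X+Y)$. As $X+Y>0$, it follows that $Y>0$ for large $t$, that $X/Y\to q^\infty/p^\infty=\lambda(q^\infty)^2$, and that $\beta=O(Y)$.

Let $D:=q+i\alpha p$. It has a nonzero limit, and $\dot D=O(|b||r|)$ by \eqref{red}. Using $\sum_{\mu\neq\lambda}\beta_\mu=b-\beta$, we also get from \eqref{red}
\[\dot r=-i\lambda r-i\beta+iDb.\]
The oscillations cancel in the product $w:=r\bar\beta$:
\[\dot w=-i|\beta|^2+iDb\bar\beta-r\bar b(\alpha Y-iX).\]
We solve this equation for $b\bar\beta$, and insert the result in $\dot Y=2\im(b\bar\beta)$. For large $t$, this gives
\[\dot Y=-\frac{2\alpha p}{|D|^2}XY-2\re\frac{\dot w}D+O(|b||r|Y).\]
Set $Z:=Y+2\re(w/D)$. Since $w=O(|r|Y)$ and $r\to0$, we have $Z\sim Y$ and
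\[\dot Z=-(\kappa+o(1))Z^2+gZ,\qquad g=O(|b||r|)\in L^1.\]
With $G(t)=\exp(-\int_t^\infty g)$, which tends to $1$, this reads $\frac d{dt}(G/Z)=\kappa+o(1)$. Therefore $1/(tZ)\to\kappa$. Since $Z>0$ and $\kappa\neq0$, we must have $\kappa>0$, that is $q^\infty>0$.
\end{proof}

\section{From the eigenspaces to the Sobolev norms}\label{s4}

\subsection{Frequency localization of the eigenfunctions}

We now show that the elements of $F_\lambda$ live at frequencies of order $1/E_\lambda$.

\begin{prop}\label{loc}
Let $u_0\in H^{s_0}_+$, $\lambda\in\Lambda$ and $0<\delta<1$. If $s_0>1$, we also allow $\delta=0$. There is $C>0$ such that for all $t\geq0$, all $n\geq1$ and every unit vector $f\in F_\lambda(t)$,
\begin{equation}\label{locest}
1-CE_\lambda n^{1+\delta}\leq\|S^{*n}f\|^2\leq\frac C{E_\lambda n^{1-\delta}}.
\end{equation}
\end{prop}

\begin{proof}
All the constants below are independent of $t$.

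\emph{Step 1: a weighted space.} For each $t$, we choose a positive nonincreasing sequence $(a_j)_{j\geq0}$ such that $a_0\geq1$ and, with $\mathfrak a_n:=a_0+\dots+a_n$,
\begin{equation}\label{weight}
\mathfrak a_n\leq C(1+n)^\delta,\qquad\sum_{n\geq0}\big(|\hat u(n)|^2+|\hat u(n+1)|^2\big)\frac{\mathfrak a_n}{a_n}\leq C.
\end{equation}
If $\delta>0$, we take $a_j=(1+j)^{\delta-1}$ and use the bound in $H^{1/2}$. If $\delta=0$, we take $a_j=2^{-j}+\sup_{k\geq j}|\hat u(t,k)|$, and it suffices to bound $\sum a_j$. By Peller's theorem \cite[Chapter 6]{Pe}, $\tr|H_v|$ is equivalent to the Besov norm $\|v\|_{B^1_{1,1}}=\sum_l2^l\|\Delta_lv\|_{L^1}$, where the $\Delta_l$ are smooth dyadic blocks. This trace is conserved, and it is finite since $H^{s_0}\subset B^1_{1,1}$ for $s_0>1$. Bounding Fourier coefficients by $L^1$ norms, we find
\[\sum_j\sup_{k\geq j}|\hat v(k)|\leq C\sum_l2^l\sum_{l'\geq l}\|\Delta_{l'}v\|_{L^1}\leq C\|v\|_{B^1_{1,1}}\leq C.\]
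As $b$ is bounded, \eqref{weight} follows.

Let $\mathcal H\subset L^2_+$ be the Hilbert space with norm $\|h\|_{\mathcal H}^2=\sum_j|\hat h(j)|^2/a_j$. By the Cauchy--Schwarz inequality and $(1+n)a_n\leq\mathfrak a_n$,
\begin{equation}\label{embed}
\sum_{j\leq n}|\hat h(j)|\leq C(1+n)^{\delta/2}\|h\|_{\mathcal H},\qquad\|h\|_{H^{(1-\delta)/2}}\leq C\|h\|_{\mathcal H}.
\end{equation}
By \eqref{weight}, $1$ and $u$ are bounded in $\mathcal H$. The squared Hilbert--Schmidt norm of $K$ on $\mathcal H$ is $\sum_{j,k}|\hat u(j+k+1)|^2a_k/a_j$, which is bounded too, because $a_j\geq a_{j+k}$. So $A$ has bounded trace norm on $\mathcal H$.

\emph{Step 2: the resolvent.} Let $\Gamma$ be a small circle centered at $\lambda$, leaving the rest of the spectrum outside. The determinant $\det(I-A/\zeta)$ is the same on $\mathcal H$ and on $L^2_+$, since the finite sections of the two matrices are conjugate by diagonal matrices. So it is independent of $t$, and it does not vanish on $\Gamma$. For a trace class operator $B$ with $\det(I-B)\neq0$, one has
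\[\|(I-B)^{-1}\|\leq\frac{e^{\tr|B|}}{|\det(I-B)|},\]
see \cite[Chapter V, Theorem 5.1]{GK}. Hence $(\zeta-A)^{-1}$ is bounded on $\mathcal H$, uniformly in $t$ and $\zeta\in\Gamma$. The same is then true of
\[P_\lambda=\frac1{2i\pi}\int_\Gamma(\zeta-A)^{-1}d\zeta\quad\text{and}\quad R_\lambda:=\sum_{\mu\neq\lambda}\frac{P_\mu}{\lambda-\mu}=\frac1{2i\pi}\int_\Gamma\frac{(\zeta-A)^{-1}}{\zeta-\lambda}d\zeta.\]

\emph{Step 3: the upper bound.} One of the vectors $P_\lambda u$, $P_\lambda1$ has squared $L^2$ norm at least $E_\lambda/2$, and both are bounded in $\mathcal H$. Thus $\|f_\lambda\|_{\mathcal H}^2\leq C/E_\lambda$. By Lemma \ref{motion}, $f=\rho f_\lambda(t)$ with $\|\rho f_\lambda(0)\|=1$, so $\rho$ lies in a fixed bounded subset of $\mathcal R$. Multiplication by such functions is uniformly bounded on $H^{(1-\delta)/2}$. By \eqref{embed}, $\|f\|^2_{H^{(1-\delta)/2}}\leq C/E_\lambda$, which gives the upper bound in \eqref{locest}.

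\emph{Step 4: the lower bound.} Let $V$ be the contraction $P_\lambda S^*$ of $F_\lambda$. By \eqref{comm}, for $h\in F_\lambda$,
\[S^*h=Vh+(h\vert1)g_1-(h\vert u)g_2,\qquad g_1:=R_\lambda Ku,\quad g_2:=R_\lambda K1,\]
and $g_1,g_2$ are bounded in $\mathcal H$. Iterating this formula, we get
\[\hat f(k)=(V^kf\vert1)+\sum_{j=0}^{k-1}\Big((V^{k-1-j}f\vert1)\,\hat g_1(j)-(V^{k-1-j}f\vert u)\,\hat g_2(j)\Big).\]
Each scalar product here has modulus at most $\sqrt{E_\lambda}$. By \eqref{embed}, $|\hat f(k)|^2\leq CE_\lambda(1+k)^\delta$. It remains to sum over $k<n$.
\end{proof}

\subsection{Proof of Theorem \ref{cascade}}

The terms of the last series in \eqref{tail} are dominated by the summable family $\lambda\dim F_\lambda$. If $\lambda$ does not escape, the corresponding term tends to zero as $n\to\infty$, uniformly in $t$, by \eqref{locest}. So if no eigenvalue escapes, then $\sup_tM_n\to0$. Since $\sum_{k>2n}k|\hat u(k)|^2\leq2M_n$, the orbit is relatively compact in $H^{1/2}$.

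If $\lambda$ escapes, then $E_\lambda\asymp1/t$ by Proposition \ref{rate}. For $n=\lfloor ct^{1/(1+\delta)}\rfloor$, with $c$ small and $t$ large, \eqref{locest} gives $M_n\geq\lambda/2$. This rules out compactness, and \eqref{lower} follows from \eqref{tailHs}, after renaming $\delta$.

When $s_0>1$, we take $\delta=0$. By \eqref{locest} and dominated convergence, $M_{n(t)}$ has the limits stated in (ii), for every integer-valued $n(t)\to\infty$. We conclude with
\[M_n\leq\sum_{k>n}k|\hat u(k)|^2\leq\frac{M_{n'}}{1-n'/n},\qquad n'<n,\]
taking $n'=\lfloor\sqrt n\rfloor$ in the first case and $n'=\lfloor n/2\rfloor$ in the second one.\qed

\section{The particular case of rational solutions}\label{s5}

\subsection{Instability of the limit states}

\begin{prop}\label{ae}
For almost every $u_0\in\mathcal L(N)$, we have $Q(u(t))\to0$.
\end{prop}

We may work on the invariant open set of full measure where $A$ has $N$ distinct positive eigenvalues $\lambda_1>\dots>\lambda_N$. Set $\lambda_0=0$, write $X_k$ for $X_{\lambda_k}$ and so on, and associate to $u$ the point
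\[\mathbf x(u):=\big((\lambda_k)_{1\leq k\leq N},(X_k,Y_k,\beta_k)_{0\leq k\leq N}\big)\in\mathbb R^{5N+4}.\]
It depends continuously on $u$. Equations \eqref{red}, together with $\dot\lambda_k=0$ and $b=\sum\beta_k$, define a polynomial vector field $\mathscr V$ on this space. All the $\lambda_k$, including $0$, are isolated in the spectrum. By Lemma \ref{L2}, $\mathbf x(u(t))$ therefore converges to an equilibrium of $\mathscr V$ at which all the $\beta_k$ vanish. We call it a \emph{limit state}.

\begin{lemma}\label{root}
At a limit state with $\sum X_k>0$, there is $\zeta$ such that
\[\im\zeta>0,\qquad1-\mathscr X(\zeta)+i\alpha\mathscr Y(\zeta)=0,\qquad\mathscr Y(\zeta)\neq0.\]
\end{lemma}

\begin{proof}
Passing to the limit in \eqref{gen}, we get $1-\mathscr X=1/(\zeta\mathscr Y)$. So we have to solve $\Phi(\zeta)=i/\alpha$ in the upper half-plane, where $\Phi(\zeta):=\zeta\mathscr Y(\zeta)^2$. By \eqref{sums}, $\sum\lambda_kY_k=\sum X_k>0$. Hence the rational function $\Phi$ has a double pole at some $\lambda_k>0$, with leading coefficient $\lambda_kY_k^2>0$.

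As $\Phi$ maps $\mathbb R\cup\{\infty\}$ into itself, the number of solutions of $\Phi(\zeta)=iy$ in the upper half-plane, counted with multiplicity, does not depend on $y>0$. For large $y$, there are two solutions
\[\zeta=\lambda_k\pm e^{-i\pi/4}Y_k\sqrt{\lambda_k/y}\,(1+o(1)),\]
and one of them has positive imaginary part.
\end{proof}

We also use a standard estimate from the Lyapunov--Perron method.

\begin{lemma}\label{cone}
Let $J$ be a real matrix, and let $\pi$ be its spectral projector associated with the eigenvalues of positive real part. There are $C,\eps_0>0$ such that, if $\eps\leq\eps_0$, every bounded $C^1$ function $y$ on $[0,\infty)$ with $|\dot y-Jy|\leq\eps|y|$ satisfies $|\pi y(0)|\leq C\eps|y(0)|$.
\end{lemma}

\begin{proof}
Let $g=\dot y-Jy$. Since $y$ is bounded,
\[y(t)=e^{tJ}(I-\pi)y(0)+\int_0^te^{(t-t')J}(I-\pi)g(t')\,dt'-\int_t^\infty e^{(t-t')J}\pi g(t')\,dt'.\]
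Pick $\gamma>0$ smaller than all the positive real parts of the eigenvalues, and let $\|y\|_\gamma=\sup_te^{-\gamma t}|y(t)|$. The formula gives $\|y\|_\gamma\leq C|y(0)|+C\eps\|y\|_\gamma$ and $|\pi y(0)|\leq C\eps\|y\|_\gamma$, whence the result.
\end{proof}

A limit state need not lie in the range of $\mathbf x$, so we have to check that its instability can be excited from within $\mathcal L(N)$.

\begin{lemma}\label{line}
Every limit state $\mathbf x^*$ with $\sum X_k^*>0$ is the center of a closed ball $\mathcal B$ with the following property. If $c\in\mathbb C$, and if the trajectories of $\mathscr V$ starting from $\mathbf x(u_0)$ and $\mathbf x(u_0+c)$ both stay in $\mathcal B$ for $t\geq0$, then $c=0$.
\end{lemma}

\begin{proof}
Let $J=d\mathscr V(\mathbf x^*)$, and let $\zeta$ be given by Lemma \ref{root}. For a vector $y=(\lambda_k',X_k',Y_k',\beta_k')$, set $\ell(y)=\sum_k\beta_k'/(\zeta-\lambda_k^*)$ and $b'=\sum_k\beta_k'$. Since the $\beta_k^*$ vanish,
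\[\ell(Jy)=\sum_k\frac{-i\lambda_k^*\beta_k'-b'(\alpha Y_k^*+iX_k^*)}{\zeta-\lambda_k^*}=-i\zeta\ell(y)+ib'\big(1-\mathscr X(\zeta)+i\alpha\mathscr Y(\zeta)\big)=-i\zeta\ell(y).\]
Here $\mathscr X$ and $\mathscr Y$ are computed at $\mathbf x^*$. As $\re(-i\zeta)>0$, we have $\ell=\ell\circ\pi$.

Let $\eps$ be the radius of $\mathcal B$, and let $y(t)$ be the difference of the two trajectories. Then $|\dot y-Jy|\leq C\eps|y|$, and for small $\eps$, Lemma \ref{cone} gives $|\ell(y(0))|\leq C\eps|y(0)|$. Adding $c$ to $u_0$ does not change $K$, so the components of $y(0)$ are
\[\lambda_k'=0,\qquad X_k'=2\re(\bar c\beta_k)+|c|^2Y_k,\qquad Y_k'=0,\qquad\beta_k'=cY_k.\]
In particular $|c|=|\sum\beta_k'|\leq C\eps$, and then $|y(0)|\leq C|c|$. On the other hand, $\ell(y(0))=c\,(\mathscr Y(\zeta)+O(\eps))$. Thus $|c||\mathscr Y(\zeta)|\leq C\eps|c|$, which forces $c=0$ if $\eps$ is small.
\end{proof}

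\begin{proof}[Proof of Proposition \ref{ae}]
For $\mathcal B$ as in Lemma \ref{line}, let $\Sigma_{\mathcal B}$ be the Borel set of data such that $\mathbf x(u(t))\in\mathcal B$ for all $t\geq0$. It meets each line $\mathbb C\times\{v\}$ in at most one point, so it is negligible by Fubini's theorem. By Lindel\"of's property, the interiors of countably many such balls cover all the limit states with positive mass. If $\lim Q(u(t))>0$, then $u(n)\in\Sigma_{\mathcal B}$ for one of these balls and some integer $n$. The flow at time $n$ is a diffeomorphism of $\mathcal L(N)$ onto its image, so these data form a countable union of negligible sets.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}

Let $\nu(t):=1+\max_{\lambda\in\Lambda}1/E_\lambda(t)$. The space $\Ran K=\bigoplus_{\lambda\in\Lambda}F_\lambda$ is invariant under $S^*$, because $S^*K=KS$. As $\Lambda$ is finite, \eqref{locest} with $\delta=0$ shows that $S^{*n}$ has norm at most $\frac12$ on this space when $n\geq C\nu(t)$. By iteration, $M_n\leq Ce^{-cn/\nu(t)}$ for all $n$. Then \eqref{tailHs} gives
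\[\|u(t)\|_{H^s}^2\leq C_s\,\nu(t)^{2s-1},\qquad s>\tfrac12.\]
If no eigenvalue escapes, $\nu$ is bounded. Otherwise $\nu(t)\asymp t$ by Proposition \ref{rate}, and the lower bound comes from Theorem \ref{cascade}.

For almost every datum, $Q\to0$. By \eqref{sums}, every $\lambda\in\Lambda$ then escapes, and $q_\lambda^\infty=1$. Proposition \ref{rate} gives $t\lambda Y_\lambda\to(\alpha^2+\lambda^2)/(2\alpha\lambda)$ and $\beta_\lambda=O(1/t)$. Summing \eqref{red}, we find $\dot b+(\alpha+iQ)b=-i\sum\lambda\beta_\lambda$, so $b=O(1/t)$. Now \eqref{masslaw} follows from \eqref{sums}.\qed

\section{Construction of superpolynomial bursts}\label{s6}

We call $u_0\in\mathcal L(N)$ a \emph{good datum} if $S^*u_0\in\mathcal M(N)_{\rm gen}$, if $Q(u(t))\to0$, and if $Y_0(t)>0$ for all $t\geq0$.

\begin{lemma}\label{good}
Good data are dense in $C^\infty_+$.
\end{lemma}

\begin{proof}
If $Y_0=0$, then $1\in\Ran K$, so $L=S^*K$ has rank less than $N$. This happens on a submanifold of $\mathcal L(N)$ of real codimension $2$. The trajectories which meet it lie in a smooth image of a manifold of real dimension $4N+1$, which is negligible in $\mathcal L(N)$. With Proposition \ref{ae}, we see that almost every element of $\mathcal L(N)$ is good. Finally, $\mathcal L(N)$ contains the polynomials of degree $N$, and convergence in $\mathcal L(N)$ implies convergence in $C^\infty$.
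\end{proof}

\begin{prop}\label{burst}
Let $u_0^*$ be a good datum, and let $m\geq1$ be an integer. There are $t_0>0$ and, for small $\eps>0$, rational data $u_0^\eps$ such that $u_0^\eps\to u_0^*$ in $C^\infty_+$ as $\eps\to0$, and
\[\|u^\eps(t_\eps)\|_{H^s}\geq c_s\,\eps^{1-\frac m8(s-\frac12)}\quad\text{for all }s>\tfrac12,\qquad\text{where }t_\eps:=t_0\,\eps^{-17/8}.\]
\end{prop}

The proof occupies the next four subsections. We set
\[d:=m+2,\qquad h:=\eps^{1/8},\qquad\text{so that}\quad t_\eps=\frac{t_0}{\eps^2h}.\]
Constants may depend on $u_0^*$ and $m$. They do not depend on $\eps$, nor on the parameter $\vartheta$ introduced below.

\subsection{The initial data}

Fix real numbers $\xi_1>\eta_1>\xi_2>\dots>\eta_{d-1}>\xi_d$ which are linearly independent over $\mathbb Q$, and let
\[\sigma_k^2=\eps^2(1+h\xi_k)\quad(k\leq d),\qquad\tau_j^2=\eps^2(1+h\eta_j)\quad(j<d),\qquad\tau_d=0.\]
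We attach angles $\varphi_k$ to the $\sigma_k$ and $\psi_j$ to the $\tau_j$, $j<d$, with $\psi_1=0$. These angles are parametrized by
\[\vartheta=(\varphi_k-\psi_j)_{(k,j)\in\mathcal I}\in\mathbb R^{2d-2},\qquad\mathcal I=\{(k,1)\mid1\leq k\leq d\}\cup\{(1,j)\mid2\leq j<d\}.\]
Let $\vartheta^0$ correspond to $\psi_j=0$ for all $j$ and to pairwise distinct $e^{i\varphi_k}$.

Write $u_0^*=b^*+zv^*$, with $v^*\in\mathcal M(N)_{\rm gen}$. We append the above cluster to the singular values and angles of $v^*$, call $v^{\eps,\vartheta}$ the function given by Proposition \ref{inverse}, and set $u_0^{\eps,\vartheta}=b^*+zv^{\eps,\vartheta}$. This function depends continuously on $\vartheta$.

\begin{lemma}
There is $r_0>0$ such that $u_0^{\eps,\vartheta}\to u_0^*$ in $C^\infty_+$, uniformly for $|\vartheta-\vartheta^0|\leq r_0$.
\end{lemma}

\begin{proof}
The matrix $\mathscr C(z)$ has two diagonal blocks. The first one is the matrix $\mathscr C^*(z)$ of $v^*$, which is invertible near the closed unit disc. The off-diagonal blocks are bounded, since the $2N$ singular values of $v^*$ are fixed and positive. In the second diagonal block, multiply the first $d-1$ columns by $\eps h$ and the last one by $\eps$. Up to $O(h)$, we obtain the matrix $\mathscr M(z,\vartheta)$ with entries
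\[\frac{e^{i\varphi_k}-ze^{i\psi_j}}{\xi_k-\eta_j}\quad(j<d),\qquad e^{i\varphi_k}\quad(j=d).\]

Let us show that $\mathscr M(z,\vartheta^0)$ is invertible for $|z|\leq1$. Let $(c_k)$ be in its left kernel. The left kernel of the Cauchy matrix $(1/(\xi_k-\eta_j))$ is spanned by the vector
\[\omega_k=\frac{\prod_j(\xi_k-\eta_j)}{\prod_{l\neq k}(\xi_k-\xi_l)}>0.\]
So $c_k(e^{i\varphi_k}-z)=\gamma\omega_k$ for some $\gamma\in\mathbb C$, and $\sum c_ke^{i\varphi_k}=0$. If $\gamma\neq0$, we get $\sum\omega_k/(1-ze^{-i\varphi_k})=0$, although each term has positive real part. So $\gamma=0$. Then at most one $c_k$ is nonzero, and the last equation shows that all of them vanish.

By compactness, $\mathscr M(z,\vartheta)^{-1}$ and $\mathscr C^*(z)^{-1}$ are bounded for $|z|\leq1+r_0$ and $|\vartheta-\vartheta^0|\leq r_0$, if $r_0$ is small. The inverse of the second block is then $O(\eps)$. By the Schur complement formula, $\mathscr C^{-1}=\operatorname{diag}((\mathscr C^*)^{-1},0)+O(\eps)$. Thus $v^{\eps,\vartheta}=v^*+O(\eps)$ on the disc $|z|\leq1+r_0$, and we conclude by Cauchy's estimates.
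\end{proof}

The numbers $\xi_k-\eta_j$, $(k,j)\in\mathcal I$, are linearly independent over $\mathbb Q$. By Kronecker's theorem, we can fix $t_0>0$ such that
\begin{equation}\label{kron}
\vartheta^0+t_0(\xi_k-\eta_j)_{(k,j)\in\mathcal I}\equiv\vartheta^1\pmod{2\pi},\qquad|\vartheta^1|\leq r_0/2.
\end{equation}

\subsection{A priori analysis}

From now on, $u$ is the solution with datum $u_0^{\eps,\vartheta}$, where $|\vartheta-\vartheta^0|\leq r_0$ and $\eps$ is small.

\begin{lemma}\label{apriori}
We have
\begin{equation}\label{ap}
\sup_{t\geq0}\|(\eps^2+L^2)^{-1/2}v\|\leq C,\qquad\frac\eps h\int_0^{t_\eps}|b|\,dt\leq C\eps^{1/16}.
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $A$ consists of the positive eigenvalues $\lambda_1,\dots,\lambda_N$ of $K_{u_0^*}^2$, and of a part contained in $[0,2\eps^2]$. Each $\lambda_i$ is at distance at least $\Delta$ from the rest of the spectrum, with $\Delta>0$ independent of $\eps$. Choose $t_*$ such that $Q(u^*(t_*))<\Delta/2$. By continuity of the flow, for small $\eps$, we have $Q(u(t))<\Delta/2$ for all $t\geq t_*$.

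Let $Y_\flat=1-\sum_iY_{\lambda_i}$. On $[0,t_*]$, it converges uniformly, as $\eps\to0$, to the function $Y_0$ of the solution $u^*$, which is positive. For $t\geq t_*$, \eqref{sums} gives $Y_\flat\geq1-Q/\Delta\geq\frac12$. So $Y_\flat\geq c>0$ for all $t\geq0$. Since $\|P_\lambda v\|^2=\lambda Y_\lambda$,
\[\gamma:=((\eps^2+A)^{-1}v\vert v)=1-\sum_\lambda\frac{\eps^2Y_\lambda}{\eps^2+\lambda}\leq1-\frac c3.\]
By \eqref{rankone}, $((\eps^2+L^2)^{-1}v\vert v)=\gamma/(1-\gamma)$, and the first estimate follows.

For $t\geq t_*$, we have $q_{\lambda_i}\geq\frac12$, while $p_{\lambda_i}$ and $r_{\lambda_i}$ are bounded. So \eqref{c2} and \eqref{c1} imply $Y_{\lambda_i}\leq CX_{\lambda_i}$, and then $Y_{\lambda_i}\leq C|\beta_{\lambda_i}|$. By \eqref{sums},
\[Q\leq|b|^2+C\sum_i|\beta_{\lambda_i}|+2\eps^2,\qquad t\geq t_*.\]
By Lemma \ref{L2}, applied with cutoffs independent of $\eps$, the functions $b$ and $\beta_{\lambda_i}$ are bounded in $L^2(0,\infty)$. As $Q$ is nonincreasing, averaging over $[t_*,1/\eps]$ yields $Q(u(1/\eps))\leq C\eps^{1/2}$. Splitting the integral at $t=1/\eps$, and using \eqref{lyap} and the Cauchy--Schwarz inequality, we get
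\[\int_0^{t_\eps}|b|\,dt\leq C\eps^{-1/2}+Ct_\eps^{1/2}\eps^{1/4}\leq C\eps^{-3/4}h^{-1/2}.\]
It remains to note that $\eps^{1/4}h^{-3/2}=\eps^{1/16}$.
\end{proof}

\subsection{Alignment of the angles}

The operator $L$ satisfies a Lax equation up to a term of rank one, as $H_u$ does for the quadratic equation in \cite{Th}.

\begin{lemma}
We have
\begin{equation}\label{laxL}
\frac d{dt}\tilde L=i\tilde L^3-i\bar b\,(\tilde v\vert\cdot)\tilde v.
\end{equation}
\end{lemma}

\begin{proof}
From $TSf=STf+(f\vert Ku)1$, we get $KTS=LT+(Ku\vert\cdot)v$. By \eqref{rankone}, $K^3S=AL=L^3+(Lv\vert\cdot)v$. Finally $Ku=K(b+Sv)=\bar bv+Lv$. Composing \eqref{lax} with $S$ on the right, we thus find
\[\dot L=-i(TL+LT-L^3)-i\bar b\,(v\vert\cdot)v,\]
which is equivalent to \eqref{laxL}.
\end{proof}

For $j<d$, let $\tau_j(t)$ be the $(N+j)$-th singular value of $L$, so that $\tau_j(0)=\tau_j$. By \eqref{rankone} and the min-max principle, $\tau_j(t)\in[\sigma_{j+1},\sigma_j]$, and no other singular value of $L$ lies in $(\sigma_{j+1},\sigma_j)$. We view $K$ and $L$ as symmetric operators for the real scalar product $\re(\cdot\vert\cdot)$. A simple nonzero singular value $\tau$ then gives two simple eigenvalues $\tau$ and $-\tau$, with eigenvectors $g$ and $ig$. Let $f_k$, $g_j$ be unit vectors such that
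\[Kf_k=\sigma_kf_k,\qquad Lg_j=\tau_j(t)g_j.\]
As long as $\tau_j(t)\in(\sigma_{j+1},\sigma_j)$, they are unique up to sign, and we choose them continuous in $t$. By \eqref{rankone},
\begin{equation}\label{overlap}
(\sigma_k^2-\tau_j(t)^2)(f_k\vert g_j)=(f_k\vert v)(v\vert g_j).
\end{equation}

\begin{lemma}\label{align}
For small $\eps$, we have $\tau_j(t)\in(\sigma_{j+1},\sigma_j)$ on $[0,t_\eps]$. Moreover, one can choose $\vartheta$ so that, at time $t_\eps$, the numbers $(f_k\vert v)$, $k\leq d$, and $(g_j\vert v)$, $j<d$, all lie on one real line through the origin. All the $(f_k\vert g_j)$ are then real.
\end{lemma}

\begin{proof}
At time $0$, the distance from $\tau_j$ to $\{\sigma_j,\sigma_{j+1}\}$ is at least $2c_1\eps h$, for some $c_1>0$. Consider the largest subinterval of $[0,t_\eps]$ starting at $0$ on which $|\tau_j(t)-\tau_j|\leq c_1\eps h$. There, $\tau_j(t)$ is a simple eigenvalue of $\tilde L$, and any other point $x$ of the spectrum satisfies $|x-\tau_j(t)|\geq c_1\eps h$. Hence
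\begin{equation}\label{gap}
(\eps^2+x^2)^{1/2}\leq3\eps+|x-\tau_j(t)|\leq\frac Ch|x-\tau_j(t)|.
\end{equation}
By \eqref{laxL},
\[\Big(\frac d{dt}\tilde L\Big)\tilde g_j=i\tau_j(t)^3\tilde g_j+w,\qquad w:=-i\bar b\,(v\vert g_j)\,\tilde v,\]
and $|(v\vert g_j)|\leq C\eps$ by \eqref{ap}. Let $\mathscr R$ be the inverse of $\tau_j(t)-\tilde L$ on the real orthogonal complement of $\tilde g_j$, extended by $0$. Note that $\mathscr R(i\tilde g_j)=i\tilde g_j/(2\tau_j(t))$. Differentiating the eigenvalue equation, we get
\[\dot\tau_j=\re(w\vert\tilde g_j)=O(\eps^2|b|),\qquad\frac{d\tilde g_j}{dt}=\frac i2\tau_j(t)^2\tilde g_j+\mathscr Rw.\]
By \eqref{gap} and \eqref{ap},
\[\|\mathscr Rw\|\leq\frac Ch\|(\eps^2+\tilde L^2)^{-1/2}w\|\leq C\frac\eps h|b|.\]
The second estimate in \eqref{ap} gives $|\tau_j(t)-\tau_j|\leq C\eps h\,\eps^{1/16}$. So our interval is the whole of $[0,t_\eps]$, and $\int_0^{t_\eps}|\tau_j(t)^2-\tau_j^2|\,dt\leq C\eps^{1/16}$. It follows that
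\[\tilde g_j(t_\eps)=e^{it_\eps\tau_j^2/2}g_j(0)+O(\eps^{1/16}).\]
By \eqref{Ktilde}, $\tilde f_k(t)=e^{it\sigma_k^2/2}f_k(0)$. Therefore
\begin{equation}\label{phase}
(f_k\vert g_j)(t_\eps)=e^{it_0(\xi_k-\eta_j)/2}(f_k\vert g_j)(0)+O(\eps^{1/16}).
\end{equation}

Let us compute $(f_k\vert g_j)(0)$. By \eqref{rankone},
\[1-((\zeta-A)^{-1}v\vert v)=\frac1{1+((\zeta-L^2)^{-1}v\vert v)}=\frac{\det(I-L^2/\zeta)}{\det(I-A/\zeta)}.\]
At time $0$, the right-hand side equals $\prod_{l\leq d}(\zeta-\tau_l^2)/(\zeta-\sigma_l^2)$, multiplied by a fixed function which is regular and nonzero at $\zeta=0$. Taking residues, we find $|(f_k\vert v)|^2\asymp\eps^2$ and $|(g_j\vert v)|^2\asymp\eps^2h^2$. So $|(f_k\vert g_j)(0)|\geq c$ by \eqref{overlap}. By the definition of the angles, $(f_k\vert v)^2$ has argument $\varphi_k$ and $(g_j\vert v)^2$ has argument $\psi_j$. Thus $(f_k\vert g_j)^2(0)$ has argument $\varphi_k-\psi_j$.

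The squares $(f_k\vert g_j)^2(t_\eps)$ do not depend on the choice of signs, and they are continuous in $\vartheta$. By \eqref{phase} and \eqref{kron},
\[\big(\arg(f_k\vert g_j)^2(t_\eps)\big)_{(k,j)\in\mathcal I}\equiv\vartheta-\vartheta^0+\vartheta^1+\mathscr E(\vartheta)\pmod{2\pi},\]
where $\mathscr E$ is continuous and $O(\eps^{1/16})$. For small $\eps$, the map $\vartheta\mapsto\vartheta^0-\vartheta^1-\mathscr E(\vartheta)$ sends the ball $|\vartheta-\vartheta^0|\leq r_0$ into itself. By Brouwer's theorem, it has a fixed point. For this $\vartheta$, the numbers $(f_k\vert g_1)$ and $(f_1\vert g_j)$ are real and nonzero at time $t_\eps$. The remaining claims follow from \eqref{overlap}.
\end{proof}

\subsection{End of the proof of Proposition \ref{burst}}

Let $u_0^\eps=u_0^{\eps,\vartheta}$, with $\vartheta$ given by Lemma \ref{align}. We work at time $t_\eps$. Since the $(g_j\vert v)$ lie on one real line, the conditions
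\[(L^{2l}g\vert v)=0,\qquad0\leq l<m,\]
are $m$ real linear equations on the real span of $g_1,\dots,g_{m+1}$. Let $g$ be a unit solution. By \eqref{rankone} and induction, $A^lg=L^{2l}g$ for $0\leq l\leq m$. As $\tau_j(t_\eps)^2=\eps^2(1+O(h))$,
\begin{equation}\label{flat}
\|(\eps^{-2}A-I)^mg\|=\|(\eps^{-2}L^2-I)^mg\|\leq Ch^m.
\end{equation}

Let $\mathscr P$ be the Taylor polynomial of degree $m-1$ of $\sqrt x$ at $x=1$. Then $|\sqrt x-\mathscr P(x)|\leq C|x-1|^m$ for all $x\geq0$, and $\mathscr P(\eps^{-2}A)g=\mathscr P(\eps^{-2}L^2)g$. Moreover $(L^2)^{1/2}g=Lg$, because $g$ is a real combination of the $g_j$. So \eqref{flat} gives
\[\|A^{1/2}g-Lg\|\leq C\eps h^m.\]
Now write $g=g'+g''$, with $g'=\sum_{k\leq d}(g\vert f_k)f_k$. These coefficients are real, so $Kg'=A^{1/2}g'$. The spectral measure of $g''$ for $\eps^{-2}A$ is carried by $\{0\}\cup[2,\infty)$, where $\sqrt x\leq2|x-1|^m$. By \eqref{flat} again, $\|Kg''\|=\|A^{1/2}g''\|\leq C\eps h^m$. Altogether,
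\[\|Kg-S^*Kg\|=\|Kg-Lg\|\leq C_0\eps h^m,\qquad\text{whereas}\qquad\|Kg\|\geq\|Lg\|\geq\eps/2.\]
As $S^*$ is a contraction, $\|S^{*n}Kg\|\geq\eps/4$ for $n=\lfloor h^{-m}/(4C_0)\rfloor$. Hence $M_n\geq\eps^2/16$, and \eqref{tailHs} gives $\|u(t_\eps)\|_{H^s}\geq c_s\,\eps\,h^{-m(s-1/2)}$.\qed

\subsection{Proof of Theorem \ref{main}}

The flow is continuous on $\mathcal X$, and so are $\mu_1$ and $\mu_2$, by the min-max principle. Hence $\Omega\cap\mathcal X$ is open. It contains the good data, for which $\mu_1>\mu_2$ and $Q\to0$, so it is dense by Lemma \ref{good}. Estimate \eqref{lower} follows from Corollary \ref{top} and Theorem \ref{cascade}. This proves (i).

For an integer $j\geq2$, consider the open subsets of $\mathcal X$
\begin{align*}
\mathcal O_j&=\{u_0\mid\exists t\geq0,\ Q(u(t))<1/j\},\\
\mathcal O^-_{j,s}&=\{u_0\mid\exists t\geq j,\ \|u(t)\|_{H^s}<t^{s-\frac12+\frac1j}\},\\
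\mathcal O^+_{j,s}&=\{u_0\mid\exists t\geq j,\ \|u(t)\|_{H^s}>t^j\}.
\end{align*}
The first two contain the good data, by definition and by Theorem \ref{rational}. The closure of the third one contains them too: apply Proposition \ref{burst} with $m$ so large that $m(s-\frac12)>8+17j$. So all these sets are dense.

Intersect them with $\Omega\cap\mathcal X$, over all $j$, over the rational $s\in(\frac12,s_0)$, and over $s=s_0$ if $s_0$ is finite. By Baire's theorem, we obtain a dense $G_\delta$ set. On it, $Q(u(t))\to0$ by monotonicity, and in view of \eqref{lower}, the two limits in (ii) have the stated values for these $s$. The remaining values of $s$ follow, since $\|u\|_{H^s}$ is nondecreasing in $s$.\qed

\end{document}
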